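# Two point electrodes determine a polyhedral conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider piecewise constant conductivities with unknown polyhedral interfaces inside a Lipschitz domain in $\mathbb R^n$, $n\ge2$. No convexity is assumed. We prove that the voltage produced by one pair of point electrodes, measured on an arbitrarily small boundary patch, determines the conductivity. If $n\ge3$ and the boundary is analytic, the same holds for every nonzero input that vanishes on an open set. On compact classes of meshes these determinations are Hölder stable, and one explicit local input gives Lipschitz stability.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary, and let $\Gamma\subset\partial\Omega$ be nonempty and open. Call $\gamma:\mathbb R^n\to(0,\infty)$ **polyhedral** if it is constant on each component of the complement of finitely many hyperplanes and equals $1$ outside a compact subset of $\Omega$. We identify conductivities that agree almost everywhere. The number, shapes and values of the pieces are unknown.

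The potential $u$ solves $\operatorname{div}(\gamma\nabla u)=0$ in $\Omega$, with one **input** of either of the following kinds.

- A voltage $u|_{\partial\Omega}=f\in H^{1/2}(\partial\Omega)$. We measure $M(\gamma)=\partial_\nu u|_\Gamma\in H^{-1/2}(\Gamma)$.
- A current $\partial_\nu u=g$, where $g\in L^2(\partial\Omega)$ has mean zero or $g=\delta_p-\delta_q$ with $p\ne q$. We measure $M(\gamma)=u|_\Gamma\in L^2(\Gamma)/\mathbb R$. For point electrodes we shrink $\Gamma$ so that $p,q\notin\overline\Gamma$.

### Previous results

Friedman and Isakov [2] proved that one measurement determines a *convex* polyhedral inclusion whose diameter is smaller than its distance to $\partial\Omega$. Barceló, Fabes and Seo [3] removed the size condition by using a special current. Seo [4] treated nonconvex planar polygons with *two* measurements.

For convex shapes and one measurement, under nondegeneracy hypotheses on the potential, the known stability is logarithmic in the plane (Liu and Tsou [5]) and doubly logarithmic in $\mathbb R^3$ (Tsou [6]). Hanke [7] proved Lipschitz stability for one planar polygon of known conductivity from two measurements.

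With infinitely many measurements, Lipschitz stability is known for one polyhedron in $\mathbb R^3$ (Aspri, Beretta, Francini and Vessella [8]) and for one polygon of unknown conductivity (Dai [9]). The authors of [8] state that uniqueness and stability for general polyhedral inclusions from finitely many measurements are open.

Very recently, Harrach [10] proved uniqueness from one *generic* local current, in the larger class of piecewise polynomial conductivities. His proof uses a dimension count and Baire's theorem. It exhibits no particular current and gives no stability estimate. Alberti, Sanna and Santacesaria [11] proved Lipschitz stability from one *random* current for finite-dimensional families of $W^{2,\infty}$ conductivities with $n\ge3$. That class excludes jumps.

### New results

Let $\operatorname{Sing}(u)$ be the closed set of boundary points across which $u$ has no analytic extension.

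**Theorem 1.** *Let $\gamma_1,\gamma_2$ be polyhedral, with potentials $u_1,u_2$ for the same input. Suppose $M(\gamma_1)=M(\gamma_2)$. Then $\gamma_1=\gamma_2$ in each of the following cases.*

*(a) The input is $\delta_p-\delta_q$, for any two distinct points $p,q\in\partial\Omega$.*

*(b) $\operatorname{Sing}(u_1)$ is not contained in a countable union of affine subspaces of codimension two.*

*(c) $n\ge3$, $\partial\Omega$ is real-analytic, and the input is nonzero and vanishes on a nonempty open subset of $\partial\Omega$.*

*(d) $n=2$, $\partial\Omega$ is real-analytic, and the input is either $C^\infty$ but not analytic, or a nonzero piecewise constant current.*

For example, in a three-dimensional ball every nonzero current supported in a small patch determines every polyhedral conductivity. Section 6 shows that some condition on the input is necessary.

To state stability, let $J=J(\gamma)$ be the set of points near which $\gamma$ is not a.e. constant. A **mesh** for $\gamma$ is a finite simplicial complex of pure dimension $n-1$, with union $J\neq\emptyset$, such that at each vertex the normals of the incident facets span $\mathbb R^n$.

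Let $O_1,\dots,O_m$ be the bounded components of $\mathbb R^n\setminus J$. Extend the piecewise affine hat functions of the vertices to Lipschitz functions $\lambda_1,\dots,\lambda_N$ with compact support in $\Omega$. For small $\theta=(v_1,\dots,v_N,\eta_1,\dots,\eta_m)\in(\mathbb R^n)^N\times\mathbb R^m$, put
$$\Phi_\theta=\mathrm{id}+\sum_i\lambda_iv_i,\qquad \eta=\sum_j\eta_j\chi_{O_j},\qquad \gamma_\theta=(\gamma+\eta)\circ\Phi_\theta^{-1}.$$
Thus $\gamma_\theta$ is the polyhedral conductivity obtained by moving the vertices and changing the values.

A class $\mathcal K$ of conductivities, each with a chosen mesh, is **compact** if every sequence in $\mathcal K$ has a subsequence of the form $\gamma_{\theta_k}$ with $\gamma\in\mathcal K$ and $\theta_k\to0$. Here are two examples.

1. Fix $r>0$. Take all complexes of $n$-simplices in $\Omega$ whose inradii, distances to $\partial\Omega$, and distances between disjoint faces are at least $r$. Let $\gamma$ take a value in $[r,1/r]$ on each simplex, equal $1$ elsewhere, and jump by at least $r$ across each facet. The mesh is the $(n-1)$-skeleton.
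2. Take $\gamma=1+(k-1)\chi_D$ with $0<k\ne1$, where $D$ is a polygon or a polyhedron in $\mathbb R^3$, possibly nonconvex, whose face normals span the space at each vertex. Allow finitely many combinatorial types, and let the vertices and $k$ range over compact sets of such configurations. The mesh is obtained by triangulating the faces by diagonals.

In both cases compactness follows by passing to a subsequence with fixed combinatorial type and convergent vertices and values. Put
$$d(\gamma_1,\gamma_2)=\|\gamma_1-\gamma_2\|_{L^1}+d_{\rm Hausdorff}\big(J(\gamma_1),J(\gamma_2)\big).$$

**Theorem 2.** *Let $\mathcal K$ be a compact class.*

*(i) Let $f_*$ be the continuous voltage defined in (3) below. It is supported in $\Gamma$ and does not depend on $\mathcal K$. For this single input there is a constant $C$ such that*
$$d(\gamma_1,\gamma_2)\le C\,\|M(\gamma_1)-M(\gamma_2)\|\qquad(\gamma_1,\gamma_2\in\mathcal K).$$

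*(ii) For each input in Theorem 1(a), (c) or (d), there are $C,\beta>0$ such that $d(\gamma_1,\gamma_2)\le C\|M(\gamma_1)-M(\gamma_2)\|^\beta$ on $\mathcal K$.*

The constants are not explicit. We do not prove the Lipschitz rate for point electrodes.

### Method

Theorem 2 uses the key idea of Beretta, de Hoop, Francini and Vessella [1]. One deforms the mesh piecewise affinely, shows that the derivative of the data controls the affine normal velocity of each facet, and recovers the vertex velocities from these. In [1] the middle step uses infinitely many complex geometrical optics solutions.

We have only one solution, so we replace that step by a first-arrival argument. Analytic continuation through a flat interface splits into a transmitted and a reflected term. A reflected singularity is reached along a shorter path than any singularity that could cancel it.

Non-extendable potentials were already used in [3]. Reflection arguments are classical for impenetrable polyhedra; see [13]. The final compactness step is as in [7], and the use of the Łojasiewicz inequality follows Cârstea [12].

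## 2. Continuation along paths

Fix a finite family $\mathcal H$ of hyperplanes, with union $\Pi$, containing all interfaces under consideration. A **face point** is a point $z\in\Omega$ lying on exactly one $H\in\mathcal H$. At such a point, $B\subset\Omega$ denotes a small ball centred at $z$ that meets no other member of $\mathcal H$. Its open halves are $B^\pm$, and $R$ is the reflection in $H$.

We also fix a connected open collar $U\subset\Omega$, with $\Omega\setminus U$ compact, on which the conductivities equal $1$. Such a collar is obtained by covering $\partial\Omega$ with small coordinate cylinders.

The first lemma is the method of images.

**Lemma 3.** *Let $\gamma=a^\pm$ on $B^\pm$ and put $\kappa=(a^+-a^-)/(a^++a^-)\in(-1,1)$. The restrictions of a solution $u$ to $B^\pm$ extend to harmonic functions $u^\pm$ on $B$, and*
$$u^+=(1-\kappa)u^-+\kappa\,u^+\circ R.\tag{1}$$

*Proof.* On $B^+$, the harmonic function $u-u\circ R$ has zero trace on $H$. The harmonic function $a^+u+a^-u\circ R$ has zero weak normal derivative there. Both extend by Schwarz reflection, so $u^\pm$ exist. The transmission conditions show that the two sides of (1) have the same Cauchy data on $H$. ∎

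Let $G$ be the countable group generated by the reflections in the members of $\mathcal H$. Call the hyperplanes $\tau H$, for $\tau\in G$ and $H\in\mathcal H$, **mirrors**. A point is **generic** if it lies on no mirror. Let $\mathcal E$ be the union of all intersections of two distinct mirrors. It is a countable union of affine subspaces of codimension two. Hence, for any point $y$ and almost every $x$, the line through $x$ and $y$ misses $\mathcal E\setminus\{y\}$.

A **path** is a unit-speed polygonal curve $c:[0,\ell]\to\mathbb R^n$, $\ell>0$, such that $c([0,\ell))$ misses $\mathcal E$ and all vertices except possibly the last are generic. Paths may leave $\Omega$, and $G$ maps paths to paths. Each segment of a path meets each mirror at most once, so $c(t)$ is generic for all but countably many $t$.

Two generic points $x,x'$ of a convex open set can be joined inside it by paths of length arbitrarily close to $|x-x'|$. It suffices to insert a suitable vertex near the midpoint.

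A **regularity class** assigns to each path $c$ a vector space of real-analytic germs at $c(0)$, called *regular along $c$*, subject to two rules.

- **(R1)** For $\tau\in G$, $\varphi$ is regular along $\tau c$ if and only if $\varphi\circ\tau$ is regular along $c$.
- **(R2)** Suppose $t<\ell$, $c(t)$ is generic, and $\varphi$ continues analytically along $c|_{[0,t]}$ to a germ $\varphi_t$. Then $\varphi$ is regular along $c$ if and only if $\varphi_t$ is regular along $c|_{[t,\ell]}$.

A vector of germs is regular if all its components are. *Singular* means not regular. Sections 3 and 4 use two different regularity classes.

A vector-valued analytic function $w$ on $\Omega\setminus\Pi$ is **reflective** if it has the following properties.

- **(A)** It is regular along every path $c:[0,\ell]\to\Omega$ with $c([0,\ell))\cap\Pi=\emptyset$.
- **(B)** At each face point, its restrictions to $B^\pm$ extend analytically to functions $w^\pm$ on $B$. If $w^+\circ R$ is regular along a path starting in $B$, then $w^+$ is regular along that path if and only if $w^-$ is. The same holds with $+$ and $-$ exchanged.

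**Proposition 4.** *Let $w$ be reflective, and singular along some path starting in $\Omega$.*

*(i) At every generic point of $\Omega$ starts a path along which $w$ is singular.*

*(ii) Almost every $x\in\Omega$ is joined to a point of $U\setminus\Pi$ by a segment in $\Omega$ that meets $\Pi$ only at finitely many face points, transversally. At each of these points, let $B^+$ be the side that the segment enters. Then there is a path starting in $B$ along which $w^-$ is regular and $w^+\circ R$ is singular.*

*Proof.* For a germ $\varphi$ at a generic point $x$, let $\rho(\varphi,x)\in[0,\infty]$ be the infimum of the lengths of paths from $x$ along which $\varphi$ is singular. By (R1), $\rho(\varphi\circ\tau,x)=\rho(\varphi,\tau x)$. If $\varphi$ is analytic on a convex open set, then (R2) and concatenation give
$$\rho(\varphi,x)\le\rho(\varphi,x')+|x-x'|\tag{2}$$
for generic $x,x'$ in that set. Write $\rho(x)=\rho(w,x)$.

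**Step 1: $\rho$ extends to a finite function on $\Omega$ that is 1-Lipschitz on every ball contained in $\Omega$.**

At a face point $z$, inequality (2) shows that $\rho(w^\pm,x)$ has a limit $\rho^\pm\in[0,\infty]$ as $x\to z$. By (B),
$$\rho(w^-,x)\ge\min\{\rho(w^+,x),\rho(w^+,Rx)\}.$$
Thus $\rho^-\ge\rho^+$, and by symmetry $\rho^-=\rho^+$.

Join two generic points of a ball in $\Omega$ by a nearly straight path in that ball. The path meets $\Pi$ only at finitely many face points. Applying (2) between them gives $\rho(x)\le\rho(x')+|x-x'|$. Since $\Omega$ is connected and $\rho$ is finite somewhere, Step 1 and (i) follow.

**Step 2: if $B_0=B(x,r)$ has closure in $\Omega$, then $\rho(x)=r+\mu$, where $\mu=\min_{\partial B_0}\rho$.**

Step 1 gives $\rho(x)\le r+\mu$. For the converse we may assume by continuity that $x$ is generic. Suppose $w$ is singular along a path $c$ from $x$ of length $\ell<r+\mu$.

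Call $(\tau,t)\in G\times[0,\ell)$ *bad* if $\tau c(t)$ is a generic point of $B_0$, $|\tau c(t)-x|\le t$, and $w$ is singular along $\tau c|_{[t,\ell]}$. The pair $(\mathrm{id},0)$ is bad.

Given a bad pair, (A) implies that $\tau c$ meets $\Pi\cup\partial B_0$ at a first time $s\in(t,\ell)$. Put $z=\tau c(s)$. Applying (R2) at generic points just before $z$ gives $\rho(z)\le\ell-s$. If $z\in\partial B_0$, then $s\ge r$ and so $\mu\le\ell-r$, a contradiction. Hence $z\in B_0$ is a face point, and $\tau c$ crosses the corresponding hyperplane transversally.

Choose $t'>s$ close to $s$ with $c(t')$ generic. The continuation of $w$ from the incoming side is singular along $\tau c|_{[t',\ell]}$. By (B) and (R1), at least one of $(\tau,t')$ and $(R\tau,t')$ is bad.

Repeating this gives times $s_k$ increasing strictly to some $s_\infty\le\ell$, isometries $\tau_k$, and transversal crossings $z_k=\tau_kc(s_k)\in H_k\in\mathcal H$. Here $\tau_{k+1}$ is either $\tau_k$ or $R_{H_k}\tau_k$. Therefore $|z_{k+1}-z_k|\le s_{k+1}-s_k$, and $z_k$ converges to some $z_\infty$.

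Since $\mathcal H$ is finite, $z_\infty\in H_k$ for large $k$. Thus $y=\tau_k^{-1}z_\infty$ is eventually independent of $k$. As $|c(s_k)-y|=|z_k-z_\infty|\to0$, we have $y=c(s_\infty)$. For large $k$, the curve $\tau_kc|_{[s_k,s_\infty]}$ is then a straight segment with both endpoints in $H_k$. This contradicts transversality.

**Step 3: descent segments.**

By Step 2, every $x\in\Omega$ is the start of a segment along which $\rho$ decreases at unit rate. If its endpoint lies in $\Omega$, another such segment starts there. The two directions coincide, since cutting a corner would violate Step 1. The segment therefore continues straight until it reaches $\partial\Omega$. In particular, it enters $U$.

We claim that for almost every $x$ these segments miss each intersection $E$ of two distinct members of $\mathcal H$. We use a standard argument for transport rays [14].

For $\delta>0$, let $E_\delta$ consist of the points $e\in E$ with $B(e,3\delta)\subset\Omega$ for which some unit vector $\omega$ satisfies $\rho(e-\delta\omega)-\rho(e+\delta\omega)=2\delta$. For two such pairs $(e,\omega)$ and $(e',\omega')$ with $|e-e'|<\delta$,
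$$\begin{aligned}4\delta&=[\rho(e-\delta\omega)-\rho(e'+\delta\omega')]+[\rho(e'-\delta\omega')-\rho(e+\delta\omega)]\\&\le|e-e'-\delta(\omega+\omega')|+|e-e'+\delta(\omega+\omega')|\\&\le2\big(|e-e'|^2+4\delta^2-\delta^2|\omega-\omega'|^2\big)^{1/2}.\end{aligned}$$
Hence $|\omega-\omega'|\le|e-e'|/\delta$, so $\omega$ is a Lipschitz function of $e\in E_\delta$.

The set $\{e+s\omega(e):e\in E_\delta,\ s\in\mathbb R\}$ is thus a locally Lipschitz image of a subset of $\mathbb R^{n-1}$, and has measure zero. Taking the union over $\delta=1/j$, together with $\Pi$, proves the claim. Since $x\notin\Pi$, the crossings are transversal and finite in number.

**Step 4: the reflected singularity arrives first.**

Let a descent segment with direction $\omega$ cross $H$ at a face point $z$. For small $\varepsilon>0$, put $y=z+\varepsilon\omega\in B^+$ and $y_0=z-\varepsilon\omega$. Transversality gives $|Ry-y_0|<2\varepsilon$, so
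$$\rho(Ry)>\rho(y_0)-2\varepsilon=\rho(y).$$
The inequality persists when $y$ is replaced by a nearby generic point. It then says that $\rho(w^-,Ry)>\rho(w^+\circ R,Ry)$, which proves (ii). ∎

## 3. Proof of Theorem 1

In this section, call $\varphi$ regular along $c$ if it continues analytically along $c|_{[0,\ell)}$ and its values along the path are bounded. When $n=2$, require also that the continuation satisfies
$$\nabla\varphi(c(\ell-s))=\sum_j b_js^{\mu_j}$$
for small $s>0$. Here the series converges absolutely, and the real exponents $\mu_j$ increase to infinity. This is a regularity class.

The pair $w=(u_1,u_2)$ is reflective. Property (B) follows from Lemma 3. The boundedness in (A) is the local boundedness of weak solutions [15, Chapter 8].

For the expansion when $n=2$, use polar coordinates at $c(\ell)$. There $\gamma$ depends locally only on the angle $\vartheta$. Separation of variables gives $u=\sum a_jr^{\nu_j}\phi_j(\vartheta)$, where the $\phi_j$ are the normalized periodic eigenfunctions of $(\gamma\phi')'+\nu^2\gamma\phi=0$. The $\nu_j$ grow linearly, and $|a_j|\le Cr_0^{-\nu_j}$ for some $r_0>0$. On each sector the $\phi_j$ are sinusoids of uniformly bounded amplitude. Termwise differentiation gives the required series.

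### The potential is singular along some path

For any $y\in\partial\Omega$, choose a generic point $x$ in a small interior cone at $y$ such that $[x,y)\subset U$ and the line through $x,y$ misses $\mathcal E\setminus\{y\}$. Then $[x,y]$ is a path.

If $y\notin\mathcal E$, a short prolongation $c_y$ of this segment beyond $y$ is also a path. An analytic function on $U$ that continues along $c_y$ past $y$ extends across $y$. This is because $y$ has arbitrarily small neighbourhoods whose intersections with $\Omega$ are connected.

*Case (a).* We have $u_1(x)\to+\infty$ as $x\to p$. Indeed, after bi-Lipschitz flattening and even reflection, $u_1$ solves a uniformly elliptic divergence-form equation with a positive Dirac source. Green's functions of such equations are locally comparable to that of the Laplacian [16]. So $u_1$ is singular along a segment ending at $p$.

*Case (b).* Choose $y\in\operatorname{Sing}(u_1)\setminus\mathcal E$ and use $c_y$.

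*Case (c).* We may assume that the input is a function, and we verify (b). Let $E$ be an affine subspace of dimension $n-2\ge1$. By analyticity, the relative interior of $E\cap\partial\Omega$ in $E$ is also closed in $E$. Since $\partial\Omega$ is bounded, this interior is empty. Thus $E\cap\partial\Omega$ is locally the zero set of a nonzero analytic function on $E$, and has zero $(n-2)$-dimensional measure.

If (b) failed, the closed set $\operatorname{Sing}(u_1)$ would have zero $(n-2)$-dimensional measure. Such a set cannot disconnect the $(n-1)$-manifold $\partial\Omega$. The input is analytic on its complement and vanishes on an open set. It would therefore vanish almost everywhere, a contradiction.

*Case (d).* Suppose that the input is smooth and that $u_1$ is regular along all the segments $[x,y]$. Since $u_1$ is smooth up to $\partial\Omega$, uniqueness of asymptotic expansions shows that only nonnegative integer exponents occur in the series for $\nabla u_1$. The holomorphic function $\partial_1u_1-i\partial_2u_1$ thus agrees on a segment with a convergent power series centred at $y$. So $u_1$ extends across every boundary point and the input is analytic, a contradiction.

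A nonzero piecewise constant current of mean zero has a jump at some point $y$. Extend signed arclength from $y$ to a local conformal coordinate $\zeta$. The harmonic conjugate of $u_1$ is piecewise linear in $\zeta$ on the boundary. By Schwarz reflection,
$$u_1=\operatorname{Re}\big(a\zeta\log\zeta+F(\zeta)\big),$$
with $a\neq0$ and $F$ holomorphic near $0$. Hence $|\nabla u_1|\sim|a|\log(1/s)$ at distance $s$ from $y$. This is incompatible with a series of powers, so $u_1$ is singular along $[x,y]$.

### Conclusion

After adjusting an additive constant, $u_1-u_2$ has zero Cauchy data on $\Gamma$. By unique continuation, $u_1=u_2$ in $U$. Also $\gamma_1=\gamma_2$ there.

Follow a segment from Proposition 4(ii) backwards from $U$. Equality of the conductivities and of the germs of the potentials persists between crossings. Suppose that at a crossing $a_1^+=a_2^+$ and $u_1^+=u_2^+=:u^+$. Subtracting the two identities (1) gives
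$$(\kappa_2-\kappa_1)\,u^+\circ R=(1-\kappa_1)u_1^--(1-\kappa_2)u_2^-.$$
Along the path supplied by Proposition 4(ii), the right side is regular and $u^+\circ R$ is singular. Hence $\kappa_1=\kappa_2$. It follows that $a_1^-=a_2^-$ and $u_1^-=u_2^-$.

After finitely many crossings we obtain $\gamma_1(x)=\gamma_2(x)$. This holds for almost every $x\in\Omega$. ∎

## 4. The input for Lipschitz stability

Moving an interface applies a first-order differential operator to the reflected term in (1). We therefore need singularities that such operators cannot remove.

Let $\mathcal D$ be the algebra of differential operators with real polynomial coefficients, and let $\mathcal D_k$ consist of those of order at most $k$. Write $\sigma_P(x,\xi)$ for the principal symbol, obtained by replacing $\partial$ by $\xi$.

Let $\mathcal S$ consist of the nonzero $P\in\mathcal D$ for which the closed set
$$Z(P)=\{x:\ |\xi|^2\text{ divides }\sigma_P(x,\cdot)\}$$
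has zero $(n-1)$-dimensional measure. The set $\mathcal S$ is invariant under isometries. It is closed under products, because $|\xi|^2$ is prime in $\mathbb R[\xi]$ for $n\geq2$.

**From now on**, call $\varphi$ regular along $c$ if $P\varphi$ continues analytically along $c|_{[0,\ell)}$ for some $P\in\mathcal S$.

**Lemma 5.** *This is a regularity class. If $\varphi$ is regular along $c$, so is $Q\varphi$ for every $Q\in\mathcal D$. If $L\in\mathcal S$ and $L\varphi$ is regular along $c$, so is $\varphi$.*

*Proof.* Rules (R1) and (R2) and the last assertion are immediate. For the rest we use the Ore property:

> For $P\in\mathcal S$ and $Q\in\mathcal D$, there is $P'\in\mathcal S$ with $P'Q\in\mathcal DP$.

Here is the standard proof. Let $P$ have order $m$ and $Q$ have order $q$. Filter $\mathcal M=\mathcal D/\mathcal DP$ by the images $\mathcal M_k$ of $\mathcal D_k$. Since $PA=AP+[P,A]$, we have $P\mathcal M_k\subset\mathcal M_{k+m-1}$.

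Let $e$ be the class of $Q$, and put $\mathcal N_k=\mathcal De\cap\mathcal M_k$. The associated graded module is a submodule of a cyclic module over the Noetherian ring $\mathbb R[x,\xi]$, so it is finitely generated. Lift homogeneous generators to $e_i\in\mathcal N_{k_i}$. Induction on $k$ gives
$$\mathcal N_k=\sum_i\mathcal D_{k-k_i}e_i\subset\mathcal D_{k+s}e$$
for some fixed $s$.

For $j>q+s$, it follows that $P^je=Ae$ with $\operatorname{ord}A\le q+j(m-1)+s<jm$. The operator $P'=P^j-A$ has principal symbol $\sigma_P^j$ and satisfies $P'e=0$. This proves the Ore property.

Now if $P\varphi$ continues, then so does $P'Q\varphi$, and $Q\varphi$ is regular. If $P_1\varphi_1$ and $P_2\varphi_2$ continue, choose $P'\in\mathcal S$ with $P'P_2\in\mathcal DP_1$. Then $P'P_2\in\mathcal S$, and $P'P_2(\varphi_1+\varphi_2)$ continues. ∎

Choose a nonempty open set $\Gamma_0\subset\partial\Omega$ and $r_0\in(0,1)$ such that the $r_0$-neighbourhood of $\Gamma_0$ in $\partial\Omega$ lies in $\Gamma$. Choose a dense sequence $(p_k)$ in $\Gamma_0$ of points where $\partial\Omega$ has a tangent plane, with each point repeated infinitely often. Put
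$$b(x)=(1-|x|)_+,\qquad \varepsilon_k=2^{-k^2},\qquad r_k=r_02^{-k^4},$$
and define
$$f_*(x)=\sum_{k\ge1}\varepsilon_k\,b\Big(\frac{x-p_k}{r_k}\Big),\qquad x\in\partial\Omega.\tag{3}$$
The series converges uniformly and in $H^1(\mathbb R^n)$. Thus $f_*$ is continuous, belongs to $H^{1/2}(\partial\Omega)$, and is supported in $\Gamma$.

**Lemma 6.** *Let $u$ be the potential with input $f_*$ for any polyhedral $\gamma$. If $P\in\mathcal S$, then $Pu$ does not extend analytically across any point of $\Gamma_0$.*

*Proof.* We use two standard facts, valid in a Lipschitz domain for all sufficiently small $\alpha>0$. Harmonic extension is bounded from $C^\alpha(\partial\Omega)$ to $C^\alpha(\overline\Omega)$ [17]. A function in $H_0^1(\Omega)$ that is harmonic near $\partial\Omega$ is $C^\alpha$ up to $\partial\Omega$ [15, §8.10].

Let $W_k$ be the harmonic extension of $b((\cdot-p_k)/r_k)$. Then $0\le W_k\le1$ and $\|W_k\|_{C^\alpha}\le Cr_k^{-\alpha}$. The second fact applies to $u-\sum_k\varepsilon_kW_k$.

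Suppose $Pu$ extends across a point of $\Gamma_0$. Replacing $P$ by $\partial_1P$, we may assume that it has order $m\ge1$. Choose a point $p\notin Z(P)$ of our sequence near which $Pu$ is bounded. For indices $k$ with $p_k=p$, put
$$V_k(x)=\varepsilon_k^{-1}\Big(u(p+r_kx)-\sum_{j<k}\varepsilon_jW_j(p)\Big).$$
For $x$ in a fixed bounded set, with $p+r_kx\in\Omega$,
$$|V_k(x)-W_k(p+r_kx)|\le C\varepsilon_k^{-1}\Big((r_k/r_{k-1})^\alpha+\sum_{j>k}\varepsilon_j+r_k^\alpha\Big)\longrightarrow0.$$

The rescaled domains converge to a half-space, which we take to be $\{x_n>0\}$. The functions $W_k(p+r_k\cdot)$ are uniformly bounded, uniformly Hölder, and equal to $b$ on the rescaled boundaries. Along a subsequence, $V_k$ therefore converges to the Poisson integral $V$ of $b|_{x_n=0}$. By harmonicity, all derivatives converge locally in the open half-space.

Consequently,
$$\sigma_P(p,\partial)V(x)=\lim_k r_k^m\varepsilon_k^{-1}(Pu)(p+r_kx)=0.$$
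Write
$$\sigma_P(p,\xi)=|\xi|^2Q(\xi)+A_0(\xi')+\xi_nA_1(\xi'),$$
where $A_0,A_1$ are real and homogeneous of degrees $m,m-1$. The Fourier transform of $V$ in $x'$ is $\widehat b(\xi')e^{-|\xi'|x_n}$, and $\widehat b(0)>0$. Hence $iA_0(\xi')=|\xi'|A_1(\xi')$ near $0$. This forces $A_0=A_1=0$, contradicting $p\notin Z(P)$. ∎

Lemma 6 has two consequences. Taking $P=1$ shows that Theorem 1(b) applies to $f_*$. Also, for $y\in\Gamma_0\setminus\mathcal E$, the potential is singular along $c_y$ in the sense of this section.

## 5. Deforming the mesh: proof of Theorem 2

Fix $\gamma$ with a mesh and fix an input. Write $u$ and $u_\theta$ for the potentials of $\gamma$ and $\gamma_\theta$. Choose the collar $U$ disjoint from the supports of the $\lambda_i$ and from the sets $\overline{O_j}$.

The pullback $\widetilde u_\theta=u_\theta\circ\Phi_\theta$ solves the conductivity equation with coefficient
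$$A_\theta=(\gamma+\eta)\det(D\Phi_\theta)\,(D\Phi_\theta)^{-1}(D\Phi_\theta)^{-T}.$$
This coefficient is real-analytic in $\theta$ with values in $L^\infty$, and equals the identity in $U$. The difference $\widetilde u_\theta-u$ has homogeneous boundary data and solves
$$\operatorname{div}\big(A_\theta\nabla(\widetilde u_\theta-u)\big)=-\operatorname{div}\big((A_\theta-A_0)\nabla u\big).$$
The right side is the divergence of a compactly supported $L^2$ field, even for point electrodes. By coercivity and a Neumann series, $\widetilde u_\theta-u$ is real-analytic in $\theta$ with values in $H^1$, modulo constants for current inputs. Hence $F(\theta)=M(\gamma_\theta)$ is real-analytic near $0$.

**Proposition 7.** *For the input $f_*$, the derivative $dF(0)$ is injective.*

*Proof.* Suppose $dF(0)\theta=0$, and abbreviate $u_t=u_{t\theta}$.

**The derivative of the potential.** Both $\|\widetilde u_{t\theta}-u\|_{H^1}$ and $\|u\circ\Phi_{t\theta}-u\|_{L^2}$ are $O(|t|)$. Thus $\|u_t-u\|_{L^2}=O(|t|)$.

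Along a sequence $t\to0$, the quotients $(u_t-u)/t$ converge weakly in $L^2$ to a function $u'$. Off $J$, the limit is harmonic and the convergence is locally uniform. In $U$, it equals the $H^1$ derivative of $\widetilde u_{t\theta}$, which has zero Cauchy data on $\Gamma$. Therefore $u'=0$ in $U$.

**The derivative of the reflection formula.** Choose $\mathcal H$ to contain the hyperplanes of all facets, and enlarge it so that each $(n-2)$-face of the mesh lies in two distinct members. Every face point $z$ is then either outside $J$ or in the relative interior of a facet.

Near $z$, the conductivity $\gamma_{t\theta}$ takes values $a^\pm+t\eta^\pm$ on the two sides of a hyperplane $H_t$. If $z\notin J$, we take $H_t=H$. In coordinates with $H=\{x_n=0\}$, the hyperplane $H_t$ is
$$x_n=th(x')+O(t^2).$$
The function $h$ is affine. On a facet it is the normal component of $\sum_i\lambda_iv_i$.

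Let $R_t$ and $\kappa_t$ be the corresponding reflection and coefficient. On a fixed small ball $B$, Lemma 3 gives
$$u_t^+=(1-\kappa_t)u_t^-+\kappa_t\,u_t^+\circ R_t.\tag{4}$$

To justify differentiating (4), let $\pi_t$ be the identity on the plus side of $H_t$ and $R_t$ on the minus side. Then
$$u_t^+=(1-\kappa_t)u_t+\kappa_t\,u_t\circ\pi_t\quad\text{on }B.$$
The map $\pi_t$ is piecewise isometric and at most two-to-one, and $|\pi_t-\pi_0|\le C|t|$. Also, $u$ is Lipschitz near $z$ by Lemma 3. Hence the harmonic functions $(u_t^+-u^+)/t$ are bounded in $L^2(B)$.

They converge to $u'$ on $B^+$. By normal families and the identity theorem, they converge locally uniformly on $B$ to a harmonic extension $(u')^+$. The same holds on the minus side.

The derivative of $R_t(x)$ at $t=0$ is $(2x_n\nabla h,\,2h(x'))$. Differentiating (4) along our sequence now gives
$$(u')^+=(1-\kappa)(u')^--\kappa'u^-+\kappa\,(u')^+\circ R+L(u^+\circ R),\tag{5}$$
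where
$$L=\kappa'+2\kappa\big(x_n\nabla h\cdot\nabla_{x'}-h\,\partial_n\big),\qquad \kappa'=\frac{2(a^-\eta^+-a^+\eta^-)}{(a^++a^-)^2}.$$

If $\kappa h\not\equiv0$, the vector field in $L$ vanishes on a set that is empty or has codimension two. Otherwise $L$ is a constant. Thus **either $L=0$ or $L\in\mathcal S$**.

By (1), (5) and Lemma 5, the pair $w=(u,u')$ satisfies (B). It satisfies (A) because it is harmonic off $\Pi$. It is singular along some path by Lemma 6. Proposition 4 therefore applies.

**The values do not change.** Follow a segment from Proposition 4(ii) backwards from $U$, where $u'=0$ and $\eta=0$. Suppose that at a crossing $(u')^+=0$ and $\eta^+=0$. Then (5) reads
$$L(u^+\circ R)=\kappa'u^--(1-\kappa)(u')^-.$$
Along the path supplied by Proposition 4(ii), the right side is regular and $u^+\circ R$ is singular. Lemma 5 forces $L=0$. Hence $\kappa'=0$, and then $\eta^-=0$ and $(u')^-=0$.

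It follows that $\eta=0$ and $u'=0$ almost everywhere in $\Omega$.

**The vertices do not move.** At a face point on any facet, (5) now gives $L(u^+\circ R)=0$. If $L\neq0$, then $u^+$ is regular along every path starting in $B$. Since $u'=0$, this contradicts Proposition 4(i).

So $L=0$. Since $\kappa\neq0$ on a facet, we get $h\equiv0$. Thus each $v_i$ is orthogonal to the normals of all facets at the $i$-th vertex. These normals span $\mathbb R^n$, so $v_i=0$. Hence $\theta=0$. ∎

*Proof of Theorem 2(i).* By Proposition 7 and continuity of $dF$,
$$|\theta-\theta'|\le C\|F(\theta)-F(\theta')\|\tag{6}$$
for $\theta,\theta'$ near $0$.

We have $J(\gamma_\theta)=\Phi_\theta(J)$. The sets $\Phi_\theta(O_j)$ and $\Phi_{\theta'}(O_j)$ differ only within distance $C|\theta-\theta'|$ of this union of facets. Therefore
$$d(\gamma_\theta,\gamma_{\theta'})\le C|\theta-\theta'|.\tag{7}$$

Suppose there are $\gamma_k,\widetilde\gamma_k\in\mathcal K$ with
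$$d(\gamma_k,\widetilde\gamma_k)>k\|M(\gamma_k)-M(\widetilde\gamma_k)\|.$$
Pass to subsequences converging, in the sense of the definition of compactness, to $\gamma,\widetilde\gamma\in\mathcal K$. The left side is bounded, so $M(\gamma)=M(\widetilde\gamma)$. Theorem 1 gives $\gamma=\widetilde\gamma$. Both subsequences are therefore small deformations of the same mesh, which contradicts (6) and (7). ∎

*Proof of Theorem 2(ii).* For the given input, $\|F(\theta)-F(\theta')\|^2$ is real-analytic near $(0,0)$. By Theorem 1, it vanishes only when $\gamma_\theta=\gamma_{\theta'}$. By (6), applied with the input $f_*$, this happens only when $\theta=\theta'$.

The Łojasiewicz inequality [18] says that the absolute value of a real-analytic function locally dominates a constant times a power of the distance to its zero set. Hence
$$|\theta-\theta'|\le C\|F(\theta)-F(\theta')\|^\beta$$
near $(0,0)$, for some $C,\beta>0$.

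If no global Hölder estimate held, we could choose pairs with $d(\gamma_k,\widetilde\gamma_k)>k\|M(\gamma_k)-M(\widetilde\gamma_k)\|^{1/k}$. As in (i), subsequences would converge to the same element of $\mathcal K$. This contradicts the local estimate and (7). ∎

## 6. A condition on the input is necessary

Let $\Omega\subset\mathbb R^2$ contain $[-1,1]^2$. Put $A=(\tfrac12,0)$, $B=(0,\tfrac12)$ and $C=(1,1)$. On $[0,1]^2$, define $\gamma$ and $u$ as follows.

| Triangle | $\gamma$ | $u(x,y)$ | $\gamma\nabla u$ |
|---|---|---|---|
| $(0,0),A,B$ | $6/11$ | $4x/3$ | $(8/11,\,0)$ |
| $A,(1,0),C$ | $3/2$ | $(2x+1)/3$ | $(1,\,0)$ |
| $B,(0,1),C$ | $14/11$ | $x$ | $(14/11,\,0)$ |
| $A,B,C$ | $9/11$ | $(10x-2y+1)/9$ | $(10/11,\,-2/11)$ |

Extend $\gamma$ evenly in both variables, and extend $u$ oddly in $x$ and evenly in $y$. Outside the square put $\gamma=1$ and $u=x$.

The function $u$ is continuous. The sides $AB$, $AC$ and $BC$ have normals $(1,1)$, $(2,-1)$ and $(1,-2)$, and the table shows that the normal current is continuous across them. It is also continuous across the axes and the boundary of the square.

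Thus $\operatorname{div}(\gamma\nabla u)=0$. For the input $f=x$, this polyhedral conductivity gives the same data on all of $\partial\Omega$ as the constant conductivity $1$. Theorem 1 therefore cannot be extended to all nonconstant voltages or all nonzero currents.
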